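\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}

\title{An Approximation Scheme for Semi-Random Unique Games\\ up to the Hardness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
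We study the semi-random model of Kolla, Makarychev and Makarychev \cite{KMM11}. An adversary picks a satisfiable unique game with $k$ labels on an arbitrary graph, each edge is marked independently with probability $\eps$, and the adversary rewrites the marked constraints. For $\eps<1/3$, a polynomial time algorithm is known to satisfy about a $\frac{1-\eps}{1+\eps}$ fraction of the constraints when the average degree is $\Omega(\log k\,(\log\log k)^2)$. For $\eps\ge 1/2$, no constant fraction can be satisfied efficiently, assuming the 2-to-1 conjecture.

We close this gap. For all constants $\eps<1/2$ and $\delta>0$, our algorithm satisfies a $1-\eps-\delta$ fraction of the constraints in polynomial time, and average degree $O(\log k)$ suffices. For $\eps<1/3$, average degree $O(\log\log k)$ suffices. The algorithm adapts the round-or-separate oracle that Cohen-Addad, d'Orsi and Mousavifar \cite{CdM24} designed for Balanced Cut. Its analysis rests on a form of geometric expansion whose error is exponentially small in the degree.
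\end{abstract}

\section{Introduction}\label{sec:intro}

A unique game consists of a graph $G=(V,E)$, a set of labels $[k]$, and a permutation $\pi_e$ of $[k]$ for each edge $e=(u,v)$. A labeling $x\in[k]^V$ satisfies $e$ if $\pi_e(x_u)=x_v$. Its value $\val(x)$ is the fraction of edges it satisfies. The problem plays two roles. It is the starting point of many optimal inapproximability results \cite{Kho02,KKMO07}, and it models the task of inferring labels from noisy pairwise comparisons.

\paragraph*{Beyond worst-case noise}
Satisfiable games are easy, but a little adversarial noise makes them hard. If the optimum is $1-\eps$, semidefinite programming finds a labeling of value $1-O(\sqrt{\eps\log k})$ \cite{CMM06a}, which is meaningless once $k$ is large. The Unique Games Conjecture \cite{Kho02}, whose proof was recently announced \cite{Ope26a}, says that for large $k$ it is NP-hard to reach any fixed positive value.

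Kolla, Makarychev and Makarychev \cite{KMM11} showed that this hardness depends on the adversary choosing \emph{where} the noise goes. In their model the positions of the corrupted edges are random. The graph, the original constraints and the corrupted constraints all remain adversarial. The standard semidefinite relaxation fails on such instances, because the adversary can hide an integrality gap next to the planted solution. They nevertheless gave an algorithm for every noise rate $\eps<1/3$. They also gave a reduction showing conditional hardness for every $\eps\ge1/2$.

To our knowledge, the range between these two rates has been open since 2011. Even below $1/3$, the known algorithm leaves nearly twice as many constraints unsatisfied as the planted solution when $\eps$ is small. We therefore ask: \textit{How much randomly placed noise can an efficient algorithm tolerate, and can it do as well as the planted solution?}

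\subsection{Results}

We first state the model. Throughout, $n=|V|$ and $m=|E|$.

\begin{model}[Random edges, adversarial constraints \cite{KMM11}]\label{model}
Let $k\ge2$ and $\eps\in(0,1)$. A game is generated in three steps.
\begin{enumerate}
\item[(i)] The adversary chooses a graph $G$, a labeling $x^*\in[k]^V$, and permutations that are all satisfied by $x^*$.
\item[(ii)] Each edge is placed in a set $B$ independently with probability $\eps$.
\item[(iii)] The adversary sees $B$ and replaces the permutations on $B$ by arbitrary permutations.
\end{enumerate}
The algorithm receives only the final game and the parameters.
\end{model}

With high probability $\val(x^*)\ge1-\eps-o(1)$. Our main result matches this value, up to any additive error, at every noise rate below $1/2$.

\begin{theorem}\label{thm:main}
There are a constant $C$ and a randomized algorithm with the following guarantee. Let $\eps=1/2-\beta$ with $\beta>0$, and let $\delta\in(0,1)$. Consider a game from Model~\ref{model} with
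\[
m\ \ge\ \frac{C}{\delta\beta^2}\cdot n\log\frac{k}{\delta\beta}\,.
\]
With probability $1-O(\frac{\log m}{m})$, the algorithm outputs a labeling $x$ with $\val(x)\ge\val(x^*)-\delta$.

Moreover, its expected running time is polynomial in $m$ and $k$.
\end{theorem}

The range of $\eps$ cannot be extended. The next statement is the lower bound of \cite{KMM11}, restated for 2-to-1 games and arbitrarily large degree. The 2-to-1 conjecture with perfect completeness is recalled in Appendix~\ref{sec:hardness}, and a proof of it was announced in \cite{Ope26b}.

\begin{theorem}[After \cite{KMM11}]\label{thm:hard}
Assume the 2-to-1 conjecture and $\mathrm{NP}\ne\mathrm{RP}$. For every $\delta>0$ there is a $k$ such that the following holds for all $\eps\ge1/2$ and all constants $D$. No randomized polynomial time algorithm finds a labeling of value greater than $\delta$, with probability at least $1/2$, against every adversary in Model~\ref{model} with $m\ge Dn$.
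\end{theorem}

So the model has a sharp computational threshold. As $\eps$ reaches $1/2$, the value that can be attained efficiently for large $k$ drops from about $1/2$ to about $0$. Theorem~\ref{thm:main} itself uses no complexity assumption.

\paragraph*{Sparser graphs}
In the noise range treated by \cite{KMM11}, a variant of our oracle needs exponentially smaller degree.

\begin{theorem}\label{thm:sparse}
Let $\eps=1/3-\beta$ with $\beta>0$. Then the conclusion of Theorem~\ref{thm:main} holds as soon as
\[
m\ \ge\ \frac{C}{\delta\beta^2}\cdot n\log\frac{\log k}{\delta\beta}\,.
\]
\end{theorem}

The table compares the guarantees. It omits constant factors in the last column and an $O(1/k)$ term in the value obtained by \cite{KMM11}.

\begin{center}
\begin{tabular}{llll}
\toprule
 & Noise rate & Value & Edges per vertex\\
\midrule
\cite[Theorem 3.1]{KMM11} & $1/3-\beta$ & $\frac{1-\eps-\delta}{1+\eps+\delta}$ & $\delta^{-3}\beta^{-4}\log k\,\log^2\frac{\log k}{\delta}$\\[4pt]
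Theorem~\ref{thm:sparse} & $1/3-\beta$ & $1-\eps-\delta$ & $\delta^{-1}\beta^{-2}\log\frac{\log k}{\delta\beta}$\\[4pt]
Theorem~\ref{thm:main} & $1/2-\beta$ & $1-\eps-\delta$ & $\delta^{-1}\beta^{-2}\log\frac{k}{\delta\beta}$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Related Research}

The closest work is \cite{KMM11}, which also treats models where the original or the corrupted constraints are random. Games on expanders are easy under a small amount of adversarial noise \cite{AKK08}. We assume nothing about the graph beyond its number of edges.

Noise rates up to $1/2$ on arbitrary graphs are known to be tolerable in some related problems. Examples are correlation clustering \cite{MMV15} and noisy XOR \cite{GHKM23}, both at degree polylogarithmic in $n$. The second of these works already uses spectral sparsification to control the noise. In both problems a corrupted edge can only have its sign flipped. In Model~\ref{model} it can point to any of $k$ labels, and the adversary can use this freedom to support competing solutions.

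Geometric expansion was introduced in \cite{MMV12} for semi-random graph partitioning, building on \cite{KMM11}. Cohen-Addad, d'Orsi and Mousavifar \cite{CdM24} combined it with the primal-dual framework of \cite{AK07} to solve semi-random Balanced Cut in near-linear time. Their oracle either makes progress on rounding the current candidate or returns a separating hyperplane of small width. We take this design from them and use it to raise the noise tolerance. Separating hyperplanes obtained by reweighting examples also appear in learning with Massart noise \cite{CKMY20}.

Several of our tools are borrowed. The rounding procedure is a version of those in \cite{CMM06a,CMM06b}, and the normalization used for Theorem~\ref{thm:sparse} comes from \cite{CMM06b}. The reweighting of edges to reduce leverage scores is due to \cite{CLM15}. Our concentration bound is related to sparsification by effective resistances \cite{SS11}. Its proof follows the regret-minimization view of \cite{ALO15,RS17}.

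\section{Techniques}\label{sec:techniques}

We outline the proof of Theorem~\ref{thm:main}, treating $\eps$ and $\delta$ as constants.

\paragraph*{Why the known algorithm stops at one third}
The algorithm of \cite{KMM11} assigns a unit vector to every vertex--label pair and solves a semidefinite program to optimality. The analysis moves the vectors of the planted labels to a common new point and compares objective values. This move gains once on every clean edge. It can lose twice on a corrupted edge, once at each endpoint. The comparison succeeds when $1-\eps>2\eps$.

\paragraph*{Rounding or separating}
Following \cite{CdM24}, we give up on optimal solutions. We keep a candidate solution of the standard relaxation, with a vector $u_i$ for each vertex $u$ and label $i$. An oracle examines the candidate. If it cannot be rounded, the oracle builds from the candidate's own geometry a linear inequality that the candidate violates and $x^*$ satisfies. A gradient step then brings the candidate closer to $x^*$.

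These inequalities need not hold for other good labelings. They hold for $x^*$ because its violated edges lie in a random set. Such a set carries only about an $\eps$ fraction of the total squared edge length, in every embedding of the graph at once. This property takes the place of geometric expansion.

\paragraph*{Where one half comes from}
Suppose the candidate is a true distribution over labelings, and draw two samples $x,x'$. If they agree at exactly one endpoint of an edge, then at most one of them satisfies that edge, because the constraint is a permutation. By symmetry, $x$ violates at least half of such edges on average.

The probability that $x'$ agrees with a pair of labels $(i,j)$ at exactly one endpoint is $\norm{u_i-v_j}^2$. So when label pairs are weighted by this squared distance, the candidate has violation rate at least $1/2$. The planted labeling has violation rate about $\eps$ under the same weights. The same inequality holds for vector solutions. It yields a hyperplane unless the total weight is tiny, and in that case the candidate can be rounded with almost no loss.

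\paragraph*{Main challenge: a signal of size $1/k$}
If the candidate spreads its mass over many labels, all the weights above are of order $1/k$. The random set must therefore behave well up to an additive error of $m/\mathrm{poly}(k)$. Union bounds over nets of embeddings, as in \cite{KMM11,MMV12}, give an error that decays polynomially with the degree. They would force degree $\mathrm{poly}(k)$. Spectral sparsification has no additive error, but it needs degree $\log n$.

We prove that an error of $\gamma m$ needs only degree $O(\log(1/\gamma))$. First we lower the weights of a few edges so that all leverage scores are small. Then we reveal the noise one edge at a time and follow a regularized maximum over all embeddings. The regularizer is an integral of log-determinants over a range of scales. It behaves like the von Neumann entropy on small eigenvalues, but grows only linearly on large ones. This is what removes the factor $\log n$.

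\begin{remark}[On the running time and the degree]
The number of gradient steps does not depend on the size of the graph, but each step solves a semidefinite program. We do not claim the near-linear running time of \cite{CdM24}. We also do not determine whether the degree must grow with $k$ in order to reach value $1-\eps-\delta$.
\end{remark}

\subsection{Perspective}

Robust algorithms based on semidefinite programming are often analyzed by showing that an optimal solution must resemble the planted one. The oracle of \cite{CdM24} weakens this requirement in order to save time. Our results show that weakening it can also enlarge the set of solvable instances. The oracle can use inequalities that depend on the candidate and are valid only for the planted solution, and the fixed relaxation contains no such constraints.

\section{Organization and notation}

Section~\ref{sec:algorithm} presents the algorithm and derives Theorems~\ref{thm:main} and~\ref{thm:sparse}. Appendix~\ref{sec:background} collects standard facts. Appendix~\ref{sec:oracle} analyzes the rounding procedure and the oracle. Appendix~\ref{sec:diffuse} proves the concentration bound, and Appendix~\ref{sec:hardness} proves Theorem~\ref{thm:hard}.

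We write $\log$ for the binary logarithm and $\ln$ for the natural one. As is customary, we ignore numerical precision and treat convex semidefinite programs as exactly solvable in polynomial time.

\paragraph*{Vectors and matrices}
We write $\ip{\cdot,\cdot}$ and $\norm{\cdot}$ for the Euclidean inner product and norm, also for arrays indexed by $E\times[k]^2$. The Frobenius norm is $\norm{\cdot}_F$. The notation $X\succeq0$ means that $X$ is symmetric and positive semidefinite.

\paragraph*{Graphs}
Graphs may have parallel edges but no loops, and each edge $e=(u,v)$ has a fixed orientation. Its incidence vector $b_e\in\R^V$ is $1$ at $u$, $-1$ at $v$, and $0$ elsewhere. An \emph{embedding} assigns to each vertex $u$ a vector $y_u$ in a Hilbert space with $\norm{y_u}\le1$.

\section{An algorithm for semi-random unique games}\label{sec:algorithm}

For a guess $\alpha$ of the number of edges violated by $x^*$, we consider the following constraints on vectors $z$ and $u_i$, where $u\in V$ and $i\in[k]$:
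\begin{equation}\label{eq:sdp}
\left\{
\begin{aligned}
&\norm{z}^2=1,\qquad \textstyle\sum_i u_i=z && \forall u\in V\\
&\ip{u_i,u_{i'}}=0 && \forall u\in V,\ i\ne i'\\
&\ip{u_i,v_j}\ge0 && \forall (u,v)\in E,\ i,j\in[k]\\
&\textstyle\sum_{e=(u,v)}\sum_{i}\sum_{j\ne\pi_e(i)}\ip{u_i,v_j}\le\alpha
\end{aligned}
\right\}
\end{equation}
For $e=(u,v)$, write $\mu_e(i,j)=\ip{u_i,v_j}$. Since $\sum_j\mu_e(i,j)=\ip{u_i,z}=\norm{u_i}^2$, the array $\mu_e$ is a probability distribution on $[k]^2$ with marginals $\norm{u_i}^2$ and $\norm{v_j}^2$.

Let $\mathcal P_\alpha$ be the set of arrays $\mu=(\mu_e)_{e\in E}$ that arise from solutions of \eqref{eq:sdp}. It is convex and compact. Let $\mu^*_e$ be the point mass at $(x^*_u,x^*_v)$. Then $\mu^*\in\mathcal P_\alpha$ if $x^*$ violates at most $\alpha$ edges.

We need two definitions. The first measures how far $\mu_e$ is from being supported on a matching. That matching need not be $\pi_e$.

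\begin{definition}[Spread]\label{def:spread}
For $e=(u,v)$ and a pair $(i,j)$ with $\mu_e(i,j)>0$, let
\[
d_e(i,j)=1-\frac{\mu_e(i,j)}{\max\{\norm{u_i}^2,\norm{v_j}^2\}}\in[0,1].
\]
The \emph{spread} of $e$ is $\sigma_e=\sum_{i,j}\mu_e(i,j)\,d_e(i,j)$, where the sum is over these pairs.
\end{definition}

The second is our analogue of geometric expansion.

\begin{definition}[Diffuse set]\label{def:diffuse}
Let $w\in(0,1]^E$. A set $B\subseteq E$ is \emph{$(\bar\eps,\gamma)$-diffuse} for $w$ if every embedding $y$ satisfies
\[
\sum_{e=(u,v)\in B}w_e\norm{y_u-y_v}^2\ \le\ \bar\eps\sum_{e=(u,v)\in E}w_e\norm{y_u-y_v}^2+\gamma m .
\]
\end{definition}

We treat both theorems together through a parameter $r\in\{1,2\}$. The case $r=1$ gives Theorem~\ref{thm:main}, and $r=2$ gives Theorem~\ref{thm:sparse}. For $\delta\in(0,1)$ and $\theta\in(0,1/8]$, set
\begin{equation}\label{eq:params}
\bar\eps=\frac1{1+r}-2\theta,\qquad
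\sigma_0=\frac{\delta^2}{2048\ln(64k/\delta)},\qquad
\gamma=\begin{cases}\theta\sigma_0^2/k&\text{if } r=1,\\ \theta\sigma_0&\text{if } r=2.\end{cases}
\end{equation}
The main technical statement makes no assumption of randomness on the instance.

\begin{theorem}[Main theorem]\label{thm:technical}
There is a randomized algorithm that takes $r,\delta,\theta$, a unique game, and weights $w\in(0,1]^E$, and has the following guarantee. Suppose that
\begin{enumerate}
\item at most $\delta m/4$ edges have $w_e<1$, and
\item the set of edges violated by some labeling $x^*$ is $(\bar\eps,\gamma)$-diffuse for $w$, with parameters as in \eqref{eq:params}.
\end{enumerate}
Then, with probability at least $1-1/m$, it returns a labeling of value at least $\val(x^*)-\delta$.

Moreover, its expected running time is polynomial in $n$, $m$, $k$, $1/\delta$ and $1/\theta$.
\end{theorem}

To apply it, we need to know that random sets are diffuse. The following is proved in Appendix~\ref{sec:diffuse}.

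\begin{theorem}[Random sets are diffuse]\label{thm:diffuse}
Let $m\ge n$, $\theta\in(0,1/4]$, $\gamma\in(0,1]$ and $\eps+\theta\le1$. From $G,\theta,\gamma$ alone, one can compute in polynomial time weights $w\in(0,1]^E$ with two properties.
\begin{enumerate}
\item At most $4n\theta^{-2}\ln(8/\gamma^3)$ edges have $w_e<1$.
\item If $B$ contains each edge independently with probability $\eps$, then $B$ is $(\eps+2\theta,\gamma)$-diffuse for $w$ with probability $1-O(\frac{\log m}{m})$.
\end{enumerate}
\end{theorem}

We also need this property to survive the adversary's last move.

\begin{fact}[Robustness]\label{fact:robust}
In Model~\ref{model}, if $B$ is $(\bar\eps,\gamma)$-diffuse for $w$, then so is the set of edges violated by $x^*$ in the final game.
\end{fact}
\begin{proof}
That set is contained in $B$, and all terms in Definition~\ref{def:diffuse} are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sparse}]
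In both cases $\eps=\frac1{1+r}-\beta$. Take $\theta=\beta/4$, so that $\eps+2\theta=\bar\eps$. By \eqref{eq:params}, the quantity $\ln(8/\gamma^3)$ is $O(\log\frac{k}{\delta\beta})$ for $r=1$ and $O(\log\frac{\log k}{\delta\beta})$ for $r=2$. For $C$ large enough, the assumption on $m$ therefore gives $4n\theta^{-2}\ln(8/\gamma^3)\le\delta m/4$. It also gives $n,1/\delta,1/\theta\le m$. By Theorem~\ref{thm:diffuse} and Fact~\ref{fact:robust}, the hypotheses of Theorem~\ref{thm:technical} hold with probability $1-O(\frac{\log m}{m})$.
\end{proof}

\subsection{The algorithm}

The algorithm has two components, both analyzed in Appendix~\ref{sec:oracle}. The first rounds edges of small spread almost without loss.

\begin{lemma}[Rounding]\label{lem:round}
Let $0<\lambda\le1/(10k)$. Given a solution of \eqref{eq:sdp}, one can sample a labeling $x$, in expected time polynomial in $n,k,1/\lambda$, such that for every edge $e$,
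\[
\Pr[x\text{ satisfies }e]\ \ge\ \sum_i\mu_e(i,\pi_e(i))-4\sqrt{2\sigma_e\ln(1/\lambda)}-8k\lambda .
\]
\end{lemma}

The second either certifies small spread or separates the candidate from $\mu^*$.

\begin{lemma}[Oracle]\label{lem:oracle}
There is a polynomial time oracle that, given a solution of \eqref{eq:sdp} and weights $w$, returns one of two answers.
\begin{itemize}
\item \textbf{yes}: in this case $\sum_{e:\,w_e=1}\sigma_e\le\sigma_0m$.
\item \textbf{no}, together with an array $M\in[-4,4]^{E\times[k]^2}$: in this case $\ip{M,\mu-\mu^*}>\gamma m$ for every labeling $x^*$ whose set of violated edges is $(\bar\eps,\gamma)$-diffuse for $w$.
\end{itemize}
\end{lemma}

\begin{algo}[Round or separate]\label{alg:main}
For each $\alpha\in\{0,\dots,m\}$ with $\mathcal P_\alpha\ne\emptyset$, start from any $\mu\in\mathcal P_\alpha$. Repeat the following at most $\lfloor32k^2/\gamma^2\rfloor+1$ times.
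\begin{enumerate}
\item Run the oracle on vectors that realize $\mu$.
\item If it answers \textbf{yes}, draw $\lceil2\delta^{-1}\ln m\rceil$ labelings using Lemma~\ref{lem:round} with $\lambda=\delta/(64k)$, and move to the next $\alpha$.
\item If it answers \textbf{no}, replace $\mu$ by the Euclidean projection of $\mu-\frac{\gamma}{16k^2}M$ onto $\mathcal P_\alpha$.
\end{enumerate}
Return the best labeling drawn, or an arbitrary one if none was drawn.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Each projection minimizes a convex quadratic function over \eqref{eq:sdp}, so the running time is as stated. Consider the run in which $\alpha$ is the number of edges violated by $x^*$. Then $\mu^*\in\mathcal P_\alpha$.

We first show that the oracle answers \textbf{yes} in this run. Projecting onto $\mathcal P_\alpha$ does not increase the distance to $\mu^*$, and $\norm{M}^2\le16k^2m$. So after a \textbf{no}, the new candidate $\mu'$ satisfies
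\[
\norm{\mu'-\mu^*}^2\ \le\ \norm{\mu-\mu^*}^2-\frac{2\gamma}{16k^2}\cdot\gamma m+\frac{\gamma^2}{(16k^2)^2}\cdot16k^2m\ =\ \norm{\mu-\mu^*}^2-\frac{\gamma^2m}{16k^2}.
\]
Each $\mu_e$ and $\mu_e^*$ is a probability vector, so initially $\norm{\mu-\mu^*}^2\le2m$. Hence there are at most $32k^2/\gamma^2$ answers \textbf{no}.

Now consider the accepted candidate. The last constraint of \eqref{eq:sdp} gives $\frac1m\sum_e\sum_i\mu_e(i,\pi_e(i))\ge\val(x^*)$. We apply Lemma~\ref{lem:round} to the edges of weight $1$ and give up on the others. By concavity of the square root,
\[
\E\,\val(x)\ \ge\ \val(x^*)-\frac\delta4-4\sqrt{2\sigma_0\ln(64k/\delta)}-\frac\delta8\ =\ \val(x^*)-\frac\delta2 .
\]
Values lie in $[0,1]$, so one draw has value at least $\val(x^*)-\delta$ with probability at least $\delta/2$. All draws fail with probability at most $1/m$.
\end{proof}

\appendix

\section{Background}\label{sec:background}

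We use three standard facts.

\begin{fact}[Bounded differences \cite{McD89}]\label{fact:mcd}
Let $\Psi$ be a function of $m$ independent random variables, and suppose that changing one variable changes $\Psi$ by at most $c$. Then $\Pr[\Psi>\E\Psi+t]\le\exp(-2t^2/(c^2m))$ for all $t>0$.
\end{fact}

\begin{fact}[Curvature of the log-determinant]\label{fact:logdet}
Let $A$ be positive definite, $H$ symmetric, and $a\ne0$. Then
\[
-\frac{d^2}{dt^2}\Big|_{t=0}\ln\det(A+tH)=\norm{A^{-1/2}HA^{-1/2}}_F^2\ \ge\ \Big(\frac{a^\top Ha}{a^\top Aa}\Big)^2 .
\]
\end{fact}
\begin{proof}
If $\lambda_1,\lambda_2,\dots$ are the eigenvalues of $A^{-1/2}HA^{-1/2}$, then $\ln\det(A+tH)=\ln\det A+\sum_i\ln(1+t\lambda_i)$. This gives the identity. The ratio on the right is the Rayleigh quotient of that matrix at $A^{1/2}a$.
\end{proof}

\begin{fact}[Gaussian thresholds]\label{fact:gauss}
Let $g$ be a standard Gaussian vector, and let $a,b$ be unit vectors with $\ip{a,b}=c\ge0$. Let $T\ge1$ and $\lambda=\Pr[\ip{g,a}\ge T]$. Then $T\le\sqrt{2\ln(1/\lambda)}$, and
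\[
\Pr\big[\ip{g,a}\ge T\text{ and }\ip{g,b}\ge T\big]\ \ge\ \lambda\big(1-2T\sqrt{1-c}\big).
\]
\end{fact}
\begin{proof}
The usual tail bounds give $\frac{e^{-T^2/2}}{2T\sqrt{2\pi}}\le\lambda\le e^{-T^2/2}$. The upper bound proves the first claim.

For the second, project $g$ to a plane containing $a$ and $b$. Their angle $\phi$ satisfies $\phi\le\frac\pi2\sqrt{1-c}$. On each circle of radius at least $T$, the two events are arcs that differ by a rotation through $\phi$. The radius is at least $T$ with probability $e^{-T^2/2}$. So the probability that only the first event occurs is at most $\frac{\phi}{2\pi}e^{-T^2/2}\le2T\lambda\sqrt{1-c}$.
\end{proof}

\section{The rounding procedure and the oracle}\label{sec:oracle}

When an edge $e=(u,v)$ is fixed, we abbreviate
\[
p_i=\norm{u_i}^2,\qquad q_j=\norm{v_j}^2,\qquad \mu_{ij}=\mu_e(i,j),\qquad d_{ij}=d_e(i,j).
\]
Terms that carry a factor $\mu_{ij}=0$ are omitted from sums.

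\subsection{The rounding procedure}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Choose $T$ so that a standard Gaussian exceeds $T$ with probability $\lambda$. Since $\lambda\le1/10$, we have $T\ge1$.

The procedure runs in independent rounds. In each round, draw a standard Gaussian vector $g$ and an independent uniform $h\in[0,1]$. A pair $(u,i)$ with $u_i\ne0$ \emph{fires} if
\[
\ip{g,u_i}\ge T\norm{u_i}\qquad\text{and}\qquad h\le\norm{u_i}^2 .
\]
Let $K_u$ be the number of labels that fire at $u$. In the first round with $K_u=1$, the vertex $u$ receives the label that fired.

The vectors at $u$ are orthogonal, so their Gaussian projections are independent. Hence
\begin{equation}\label{eq:moments}
\E K_u=\lambda,\qquad \E\,K_u(K_u-1)=\lambda^2\sum_{i\ne i'}\min\{p_i,p_{i'}\}\le k\lambda^2 .
\end{equation}
Since $K_u-K_u(K_u-1)\le\one[K_u=1]\le K_u$, we get $\lambda/2\le\Pr[K_u=1]\le\lambda$. The expected number of rounds is therefore $O(\lambda^{-1}\log n)$.

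Fix an edge $e=(u,v)$ and a pair with $\mu_{ij}>0$. The cosine of the angle between $u_i$ and $v_j$ is $\mu_{ij}/\sqrt{p_iq_j}\ge1-d_{ij}$. Also $\min\{p_i,q_j\}\ge\mu_{ij}$. By Fact~\ref{fact:gauss},
\begin{equation}\label{eq:both}
\Pr[(u,i)\text{ and }(v,j)\text{ both fire}]\ \ge\ \lambda\mu_{ij}\big(1-2T\sqrt{d_{ij}}\big).
\end{equation}

For $Q\subseteq[k]^2$, let $P(Q)$ be the probability that, in one round, $K_u=K_v=1$ and the pair of fired labels lies in $Q$. The indicator of this event is at least the number of pairs in $Q$ whose two labels fire, minus
\[
K_uK_v\cdot\one[\max\{K_u,K_v\}\ge2]\ \le\ 2K_u(K_u-1)+2K_v(K_v-1).
\]
By Cauchy--Schwarz, $\sum_{i,j}\mu_{ij}\sqrt{d_{ij}}\le\sqrt{\sigma_e}$. Together with \eqref{eq:moments} and \eqref{eq:both}, this gives
\[
P(Q)\ \ge\ \lambda\big(\mu_e(Q)-\eta\big),\qquad\text{where }\eta=2T\sqrt{\sigma_e}+4k\lambda .
\]
In particular, $\Pr[K_u=1\text{ or }K_v=1]\le2\lambda-P([k]^2)\le\lambda(1+\eta)$.

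Let $Q=\{(i,\pi_e(i)):i\in[k]\}$, and consider the first round in which $K_u=1$ or $K_v=1$. Neither endpoint has a label before this round. Both are labeled in this round, with a pair from $Q$, with probability at least
\[
\frac{\mu_e(Q)-\eta}{1+\eta}\ \ge\ \mu_e(Q)-2\eta .
\]
The lemma follows from $T\le\sqrt{2\ln(1/\lambda)}$.
\end{proof}

\subsection{The oracle}

The oracle assigns a vector $y_{u,i}$ of norm at most $1$ to each vertex--label pair.
\begin{itemize}
\item If $r=1$, it takes $y_{u,i}=u_i$.
\item If $r=2$, it takes $y_{u,i}=u_i\otimes\one_{[0,\,1/\norm{u_i}^2]}$, where the second factor lies in $L^2(\R)$. It takes $y_{u,i}=0$ when $u_i=0$.
\end{itemize}
For $e=(u,v)$, let
\[
Z_e(i,j)=\norm{y_{u,i}-y_{v,j}}^2\in[0,4],\qquad \Delta_e=\sum_{i,j}\mu_e(i,j)\,Z_e(i,j).
\]
If $r=1$, then $Z_e(i,j)=(p_i-\mu_{ij})+(q_j-\mu_{ij})$. If $r=2$, the nonzero $y_{u,i}$ are unit vectors with inner products $\mu_{ij}/\max\{p_i,q_j\}$. So in that case $Z_e(i,j)=2d_{ij}$ whenever $\mu_{ij}>0$.

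The next lemma is the source of the threshold. It is the only place in the analysis of the algorithm where we use that the constraints are permutations.

\begin{lemma}\label{lem:half}
For every edge $e$,
\[
\sum_i\sum_{j\ne\pi_e(i)}\mu_e(i,j)\,Z_e(i,j)\ \ge\ \frac{\Delta_e}{1+r}.
\]
\end{lemma}
\begin{proof}
For an array $Z$, let $\mathrm{sat}(Z)$ be the sum of $\mu_{ij}Z(i,j)$ over the pairs with $j=\pi_e(i)$. Let $\mathrm{viol}(Z)$ be the sum over all other pairs. It suffices to show that $\mathrm{sat}(Z_e)\le r\cdot\mathrm{viol}(Z_e)$.

Fix a row $i$ and let $j_0=\pi_e(i)$. For $j\ne j_0$ we have $\mu_{ij_0}\le p_i-\mu_{ij}$. Therefore
\begin{equation}\label{eq:row}
\mu_{ij_0}(p_i-\mu_{ij_0})=\sum_{j\ne j_0}\mu_{ij}\,\mu_{ij_0}\ \le\ \sum_{j\ne j_0}\mu_{ij}(p_i-\mu_{ij}).
\end{equation}
Each column also contains exactly one satisfying pair, so the same inequality holds for column $j$ with $q_j$ in place of $p_i$. Summing over all rows and columns proves the case $r=1$.

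For $r=2$, divide the inequality for row $i$ by $p_i$ and the one for column $j$ by $q_j$, skipping rows and columns of mass zero. Summing gives $\mathrm{sat}(\bar Z)\le\mathrm{viol}(\bar Z)$, where
\[
\bar Z(i,j)=\Big(1-\frac{\mu_{ij}}{p_i}\Big)+\Big(1-\frac{\mu_{ij}}{q_j}\Big).
\]
The larger of these two terms equals $d_{ij}$, so $\bar Z\le Z_e\le2\bar Z$ on the support of $\mu_e$. Hence $\mathrm{sat}(Z_e)\le2\,\mathrm{sat}(\bar Z)\le2\,\mathrm{viol}(\bar Z)\le2\,\mathrm{viol}(Z_e)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
The oracle computes
\[
M_e(i,j)=w_e\big(\one[j\ne\pi_e(i)]-\bar\eps\big)Z_e(i,j)\ \in[-4,4].
\]
It answers \textbf{no} if $\ip{M,\mu}>2\gamma m$, and \textbf{yes} otherwise.

Suppose the answer is \textbf{no}. Let $x^*$ be a labeling whose violated edges form an $(\bar\eps,\gamma)$-diffuse set. Applied to the embedding $u\mapsto y_{u,x^*_u}$, Definition~\ref{def:diffuse} says exactly that $\ip{M,\mu^*}\le\gamma m$. The definition covers all embeddings, so it does not matter that $y$ depends on the noise. Thus $\ip{M,\mu-\mu^*}>\gamma m$.

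Suppose the answer is \textbf{yes}. By Lemma~\ref{lem:half},
\[
2\gamma m\ \ge\ \ip{M,\mu}\ \ge\ \Big(\frac1{1+r}-\bar\eps\Big)\sum_ew_e\Delta_e\ =\ 2\theta\sum_ew_e\Delta_e .
\]
Hence $\sum_{e:\,w_e=1}\Delta_e\le\gamma m/\theta$. If $r=2$, then $\sigma_e=\Delta_e/2$ and $\gamma/\theta=\sigma_0$, so we are done.

If $r=1$, then $Z_e(i,j)\ge\max\{p_i,q_j\}-\mu_{ij}\ge p_i\,d_{ij}$. By Cauchy--Schwarz and $d_{ij}\le1$,
\[
\sigma_e^2\ \le\ \Big(\sum_{i,j}\mu_{ij}\,p_i\,d_{ij}\Big)\Big(\sum_{i,j}\frac{\mu_{ij}}{p_i}\Big)\ \le\ k\,\Delta_e .
\]
A second application of Cauchy--Schwarz gives $\sum_{e:\,w_e=1}\sigma_e\le m\sqrt{k\gamma/\theta}=\sigma_0m$.
\end{proof}

\section{Random sets are diffuse}\label{sec:diffuse}

This appendix proves Theorem~\ref{thm:diffuse}. We first construct the weights and then prove the concentration bound.

\subsection{The weights}

\begin{lemma}[After \cite{CLM15}]\label{lem:weights}
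Let $R,\rho\in(0,1]$. In time polynomial in $n$, $m$ and $\log\frac1{\rho R}$, one can compute $w\in(0,1]^E$ with the following properties. At most $2n/R$ edges have $w_e<1$, and the matrix $\Lambda=\rho I+\sum_ew_eb_eb_e^\top$ satisfies
\[
\tau_e:=w_e\,b_e^\top\Lambda^{-1}b_e\le R\qquad\text{for all }e\in E .
\]
\end{lemma}
\begin{proof}
Start with all weights equal to $1$. While some edge has $\tau_e>R$, halve its weight. Since $\tau_e\le2w_e/\rho$, each edge is halved $O(1+\log\frac1{\rho R})$ times.

The matrix $\Lambda$ only decreases in the semidefinite order, so $b_e^\top\Lambda^{-1}b_e$ only increases. An edge therefore has $\tau_e>R/2$ from its last halving onward. Finally, $\sum_e\tau_e=\Tr(I-\rho\Lambda^{-1})\le n$. So at most $2n/R$ edges are ever halved.
\end{proof}

\subsection{The concentration bound}

The bound below has no dependence on the dimension.

\begin{lemma}\label{lem:concentration}
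Let $\theta\in(0,1/4]$ and $\rho\in(0,1]$. Let $a_1,\dots,a_m\in\R^n$ be nonzero with $\norm{a_e}^2\le R$, and write $\ell_e(X)=a_e^\top Xa_e$. Let $\mathcal C$ be a compact convex set of positive semidefinite matrices such that $0\in\mathcal C$ and $\ell_e\le4$ on $\mathcal C$ for all $e$. Let $\zeta_1,\dots,\zeta_m$ be independent random variables in $[-1,1]$ with mean $-\theta$. Then
\[
\E\,\max_{X\in\mathcal C}\Big[\sum_{e=1}^m\zeta_e\,\ell_e(X)-\frac{2R\ln(8/\rho)}{\theta}\,\Tr X\Big]\ \le\ \theta\rho m .
\]
\end{lemma}
\begin{proof}
Define the regularizer
\[
\Phi(X)=\frac2\theta\int_\rho^8\Big[\frac Rs\Tr X-\ln\det\Big(I+\frac RsX\Big)\Big]\,ds .
\]
It is smooth and strictly convex on positive semidefinite matrices, and $\Phi(0)=0$. Since $0\le\ln(1+x)\le x$ for $x\ge0$,
\begin{equation}\label{eq:phi}
0\ \le\ \Phi(X)\ \le\ \frac{2R\ln(8/\rho)}{\theta}\,\Tr X .
\end{equation}
For $0\le e\le m$, let
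\[
G_e(X)=\sum_{f\le e}\zeta_f\,\ell_f(X)-\Phi(X),\qquad F_e=\max_{X\in\mathcal C}G_e(X).
\]
Then $F_0=0$. By \eqref{eq:phi}, it suffices to show that $\E F_m\le\theta\rho m$. We prove that $\E F_e\le\E F_{e-1}+\theta\rho$ for each $e\ge1$.

Condition on $\zeta_1,\dots,\zeta_{e-1}$, and let $X$ be the maximizer of $G_{e-1}$ on $\mathcal C$. It does not depend on $\zeta_e$. Take any $X'\in\mathcal C$, and put
\[
\ell=\ell_e(X),\qquad \ell'=\ell_e(X'),\qquad x=|\ell'-\ell|,\qquad \bar\ell=\max\{\ell,\ell'\}\le4,\qquad h=\ell+\rho .
\]

\emph{Curvature.} Let $X_t=X+t(X'-X)$ for $t\in[0,1]$. Apply Fact~\ref{fact:logdet} with $A=X_t+\frac sRI$, $H=X'-X$ and $a=a_e$. Since $a_e^\top Aa_e\le\bar\ell+s$,
\[
\frac{d^2}{dt^2}\Phi(X_t)\ \ge\ \frac2\theta\int_\rho^8\frac{x^2\,ds}{(\bar\ell+s)^2}
\ =\ \frac{2x^2}{\theta}\Big(\frac1{\bar\ell+\rho}-\frac1{\bar\ell+8}\Big)
\ \ge\ \frac{x^2}{\theta(\bar\ell+\rho)}\ \ge\ \frac{x^2}{\theta(h+x)} .
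\]
Here we used $\bar\ell+8\ge2(\bar\ell+\rho)$ and then $\bar\ell\le\ell+x$. By optimality of $X$ and convexity of $\mathcal C$, the derivative of $G_{e-1}(X_t)$ at $t=0$ is at most $0$. Taylor's theorem therefore gives
\[
G_{e-1}(X')\ \le\ F_{e-1}-\frac{x^2}{2\theta(h+x)} .
\]

\emph{One step.} Since $|\zeta_e|\le1$, we have $\zeta_e\ell'\le\zeta_e\ell+x$. Hence
\[
G_e(X')\ \le\ F_{e-1}+\zeta_e\ell+\Big[x-\frac{x^2}{2\theta(h+x)}\Big].
\]
If $x\ge h$, the bracket is at most $x-\frac x{4\theta}\le0$. If $x\le h$, it is at most $x-\frac{x^2}{4\theta h}\le\theta h$. Maximizing over $X'$ gives
\[
F_e\ \le\ F_{e-1}+(\zeta_e+\theta)\,\ell+\theta\rho .
\]
The middle term has conditional mean zero, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffuse}]
Set $\rho=\gamma^3$ and $R=\theta^2/(2\ln(8/\rho))$, and take $w$ and $\Lambda$ from Lemma~\ref{lem:weights}. The first property holds because $2n/R=4n\theta^{-2}\ln(8/\gamma^3)$. The weights do not depend on $B$.

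We apply Lemma~\ref{lem:concentration} with
\[
a_e=\sqrt{w_e}\,\Lambda^{-1/2}b_e,\qquad
\zeta_e=\one[e\in B]-\eps-\theta,\qquad
\mathcal C=\big\{\Lambda^{1/2}Y\Lambda^{1/2}: Y\succeq0,\ Y_{uu}\le1\ \forall u\big\}.
\]
Note that $\norm{a_e}^2=\tau_e\le R$. The matrices $Y$ in this definition are exactly the Gram matrices of embeddings $y$. For $X=\Lambda^{1/2}Y\Lambda^{1/2}$ and $e=(u,v)$, we have
\[
\ell_e(X)=w_e\norm{y_u-y_v}^2\le4,\qquad
\Tr X=\sum_e\ell_e(X)+\rho\Tr Y\le\sum_e\ell_e(X)+\rho m .
\]
With our choice of $R$, the coefficient of $\Tr X$ in the lemma equals $\theta$. It follows that
\[
\Psi:=\max_{y}\sum_{e=(u,v)}\big(\one[e\in B]-\eps-2\theta\big)\,w_e\norm{y_u-y_v}^2
\]
satisfies $\E\Psi\le2\theta\rho m\le\gamma^3m/2$. The set $B$ is $(\eps+2\theta,\gamma)$-diffuse exactly when $\Psi\le\gamma m$.

We bound the failure probability in two ways. The zero embedding shows that $\Psi\ge0$, so Markov's inequality gives $\Pr[\Psi>\gamma m]\le\gamma^2$. Adding or removing one edge of $B$ changes $\Psi$ by at most $4$, so Fact~\ref{fact:mcd} with $t=\gamma m/2$ gives $\Pr[\Psi>\gamma m]\le e^{-\gamma^2m/32}$. If $\gamma^2\le32\ln m/m$, we use the first bound. Otherwise the second is at most $1/m$.
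\end{proof}

\section{Hardness at noise rate one half}\label{sec:hardness}

We include the argument of \cite{KMM11}, adapted to 2-to-1 games, to confirm that it covers the degrees in Theorem~\ref{thm:main}.

A \emph{2-to-1 game} is played on a bipartite graph, with labels $[2k']$ on the left and $[k']$ on the right. Each edge $e=(u,v)$ carries a map $f_e:[2k']\to[k']$ under which every label has exactly two preimages. The edge is satisfied when $f_e(x_u)=x_v$. The \emph{2-to-1 conjecture} \cite{Kho02} states that for every $\delta>0$ there is a $k'$ for which it is NP-hard to distinguish satisfiable games from games of value at most $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take such a game and let $k=2k'$. Delete isolated vertices and replace each edge by $\lceil2D\rceil$ parallel copies. The value is unchanged, and now $m\ge Dn$.

On the right side, identify $[k]$ with $[k']\times\{0,1\}$. For each edge choose $c_e:[k]\to\{0,1\}$ so that $a\mapsto(f_e(a),c_e(a))$ is a bijection. Draw independent uniform bits $t_e$, and output the unique game with constraints
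\[
\pi_e(a)=\big(f_e(a),\,c_e(a)\oplus t_e\big).
\]
A labeling of this game gives a labeling of the 2-to-1 game of at least the same value, by dropping the extra bit on the right. So if the original game has value at most $\delta$, the unique game does too.

Suppose instead that $x$ satisfies the original game. Let $x^*$ agree with $x$ on the left, and let $x^*_v=(x_v,0)$ on the right. Then $x^*$ satisfies $e=(u,v)$ exactly when $t_e=c_e(x_u)$. The output therefore has the distribution produced by the following adversary in Model~\ref{model}. She starts from the constraints with $t_e=c_e(x_u)$. She then flips $t_e$ on each edge of $B$ independently with probability $1/(2\eps)\le1$.

An algorithm as in the statement would thus distinguish the two cases with one-sided error, which would imply $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\end{document}
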